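\documentclass[a4paper,orivec]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{proof}
\usepackage{fullpage}

\newcommand{\Linc}{\mathrm{Linc}^-}
\newcommand{\Seq}[2]{#1\longrightarrow #2}
\newcommand{\Lr}[1]{{#1}\mathcal{L}}
\newcommand{\Rr}[1]{{#1}\mathcal{R}}
\newcommand{\cL}{\Lr{\mathit{c}}}
\newcommand{\wL}{\Lr{\mathit{w}}}
\newcommand{\eqL}{\Lr{\mathrm{eq}}}
\newcommand{\eqR}{\Rr{\mathrm{eq}}}
\newcommand{\indL}{\Lr{\mathrm{I}}}
\newcommand{\indR}{\Rr{\mathrm{I}}}
\newcommand{\coindL}{\Lr{\mathrm{CI}}}
\newcommand{\coindR}{\Rr{\mathrm{CI}}}
\newcommand{\mc}{\mathit{mc}}
\newcommand{\init}{\mathit{init}}
\newcommand{\defmu}{\stackrel{\mu}{=}}
\newcommand{\defnu}{\stackrel{\nu}{=}}
\newcommand{\lvl}{\mathrm{lvl}}
\newcommand{\sVdash}{\Vdash^{s}}
\newcommand{\handles}{\vartriangleright}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{A Short Proof of Cut Elimination\\ for Induction and Co-induction}
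\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Logics with inductive and co-inductive definitions serve to reason about
  computation systems, and cut elimination is the usual guarantee of their
  consistency. Tiu and Momigliano proved it for $\Linc$, an intuitionistic
  sequent calculus with stratified definitions and an equality rule based on
  unification, by a reducibility argument over a system of cut reductions.
  We give a short, self-contained proof of the same theorem. We define a
  forcing relation between contexts and formulae, and interpret each defined
  predicate by one Knaster--Tarski fixed point, adjusted to lie between two
  bounds given by cut-free derivability. Whatever is forced then has a
  cut-free derivation, and every rule, including cut, is sound. The proof
  needs no cut reductions, no transformations or measures of derivations, and
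  only one induction on derivations.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Judgements about programs and deductive systems, such as evaluation, typing
and simulation, are naturally specified as least or greatest fixed points. The
logic $\Linc$ of Tiu and Momigliano~\cite{TM08} is designed for reasoning about
such specifications. It is an intuitionistic sequent calculus over simply typed
$\lambda$-terms, in which predicates may be defined inductively or
co-inductively and equations are analysed by unification. The main theorem
of~\cite{TM08} is that the cut rule can be eliminated, and hence that the logic
is consistent.

The theorem is delicate because the rules for induction and co-induction
introduce an arbitrary invariant, which may be far more complex than the
predicate it replaces. The proof in~\cite{TM08} sets up a list of cut
reductions, two unfolding operations on derivations, and the notions of
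normalizability, parametric reducibility, saturated set and reducibility. It
ends with a fourfold nested induction. A later version~\cite{TM12} reformulates
the rules and uses Girard's candidates, but still analyses cut reductions.
Semantic proofs, which avoid reductions, have been given for propositional
linear logics with fixed points~\cite{DJS22,SGS26}. They do not cover
quantifiers or equality.

Our contribution is a proof for the whole of $\Linc$ that fits in a few pages.
Its outline is that of the semantic proofs of Maehara and
Okada~\cite{Maehara91,Okada02}, and its forcing relation is adapted from the
continuation-passing models of Ilik~\cite{Ilik13}. We add two ingredients.
First, passing from a context to a larger one may also apply a substitution.
This takes care of equality. Second, a predicate $p$ whose body denotes the
operator $\Phi_p$ is interpreted as
\[
  \text{the least fixed point of } X\mapsto N_p\cup\Phi_p(X)
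  \qquad\text{or}\qquad
  \text{the greatest fixed point of } X\mapsto D_p\cap\Phi_p(X),
\]
according to whether it is inductive or co-inductive. Roughly, $N_p$ records
the contexts in which $p$ is available as a hypothesis, and $D_p$ those in
which it has a cut-free derivation. Neither definition quantifies over
invariants, and the two are treated by dual arguments of a few lines each.

We obtain the cut-elimination theorem as stated in~\cite{TM08}: for the same
rules, all stratified definitions and all sequents, open or closed. The only
outside result we use is the Knaster--Tarski theorem. The reducibility method
also shows that its particular reductions terminate. We do not use those
reductions and make no claim about them.

Section~\ref{sec:linc} recalls the logic, and Section~\ref{sec:drv} collects
some immediate properties of cut-free derivability. The proof occupies
Section~\ref{sec:cut-elim}. Section~\ref{sec:rel} compares it with earlier
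work, and Section~\ref{sec:conc} concludes.

\section{The Logic $\Linc$}
\label{sec:linc}

\begin{figure}[t]
\noindent\emph{Core rules:}
\begin{gather*}
\infer[\init]{\Seq{C}{C}}{}
\qquad
\infer[\cL]{\Seq{A,\Gamma}{C}}{\Seq{A,A,\Gamma}{C}}
\qquad
\infer[\wL]{\Seq{A,\Gamma}{C}}{\Seq{\Gamma}{C}}
\qquad
\infer[\Lr\bot]{\Seq{\bot,\Gamma}{C}}{}
\qquad
\infer[\Rr\top]{\Seq{\Gamma}{\top}}{}
\\[1ex]
\infer[\mc\ (n>0)]{\Seq{\Gamma_1,\dots,\Gamma_n,\Gamma}{C}}
  {\Seq{\Gamma_1}{A_1} & \cdots & \Seq{\Gamma_n}{A_n} &
   \Seq{A_1,\dots,A_n,\Gamma}{C}}
\\[1ex]
\infer[\Lr\land]{\Seq{A_1\land A_2,\Gamma}{C}}{\Seq{A_i,\Gamma}{C}}
\qquad
\infer[\Rr\land]{\Seq{\Gamma}{A_1\land A_2}}
  {\Seq{\Gamma}{A_1} & \Seq{\Gamma}{A_2}}
\\[1ex]
\infer[\Lr\lor]{\Seq{A_1\lor A_2,\Gamma}{C}}
  {\Seq{A_1,\Gamma}{C} & \Seq{A_2,\Gamma}{C}}
\qquad
\infer[\Rr\lor]{\Seq{\Gamma}{A_1\lor A_2}}{\Seq{\Gamma}{A_i}}
\\[1ex]
\infer[\Lr\supset]{\Seq{A_1\supset A_2,\Gamma}{C}}
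  {\Seq{\Gamma}{A_1} & \Seq{A_2,\Gamma}{C}}
\qquad
\infer[\Rr\supset]{\Seq{\Gamma}{A_1\supset A_2}}{\Seq{A_1,\Gamma}{A_2}}
\\[1ex]
\infer[\Lr\forall]{\Seq{\forall x.F\,x,\Gamma}{C}}{\Seq{F\,t,\Gamma}{C}}
\quad
\infer[\Rr\forall]{\Seq{\Gamma}{\forall x.F\,x}}{\Seq{\Gamma}{F\,y}}
\quad
\infer[\Lr\exists]{\Seq{\exists x.F\,x,\Gamma}{C}}{\Seq{F\,y,\Gamma}{C}}
\quad
\infer[\Rr\exists]{\Seq{\Gamma}{\exists x.F\,x}}{\Seq{\Gamma}{F\,t}}
\end{gather*}
\emph{Equality rules:}
\[
\infer[\eqL]{\Seq{s=t,\Gamma}{C}}
  {\{\Seq{\Gamma\rho}{C\rho}\mid s\rho\equiv t\rho\}}
\qquad
\infer[\eqR]{\Seq{\Gamma}{t=t}}{}
\]
\emph{Induction rules, for $p\,\vec x\defmu B\,p\,\vec x$:}
\[
\infer[\indL]{\Seq{p\,\vec t,\Gamma}{C}}
  {\Seq{B\,S\,\vec y}{S\,\vec y} & \Seq{S\,\vec t,\Gamma}{C}}
\qquad
\infer[\indR]{\Seq{\Gamma}{p\,\vec t}}{\Seq{\Gamma}{B\,p\,\vec t}}
\]
\emph{Co-induction rules, for $p\,\vec x\defnu B\,p\,\vec x$:}
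\[
\infer[\coindL]{\Seq{p\,\vec t,\Gamma}{C}}{\Seq{B\,p\,\vec t,\Gamma}{C}}
\qquad
\infer[\coindR]{\Seq{\Gamma}{p\,\vec t}}
  {\Seq{\Gamma}{S\,\vec t} & \Seq{S\,\vec y}{B\,S\,\vec y}}
\]
\caption{The calculus $\Linc$ of~\cite{TM08}. The variables $y$ and $\vec y$
are distinct and not free in the conclusion.}
\label{fig:linc}
\end{figure}

We work with simply typed $\lambda$-terms modulo $\alpha\beta\eta$-conversion,
written $\equiv$. Formulae have type $o$. Individual terms $s,t,u$ are built
from variables and constants whose types do not contain $o$, and there are
infinitely many variables of each such type. Formulae are generated from
predicate symbols $p$ by
\[
  A ::= p\,\vec t \mid s=t \mid \bot \mid \top \mid A\land A \mid A\lor A
  \mid A\supset A \mid \forall x.A \mid \exists x.A .
\]
In the notations $\forall x.F\,x$ and $\exists x.F\,x$, the variable $x$ is not
free in $F$. The \emph{size} of a formula is its number of binary connectives
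and quantifiers.

Substitutions map variables to individual terms and act on the right. We write
$\theta\sigma$ for $\theta$ followed by $\sigma$, and $\epsilon$ for the
identity. An \emph{instance} $A\theta$ has the same size, main connective and
predicate symbols as $A$. A \emph{context} $\Gamma,\Delta,\Theta$ is a finite
multiset of formulae. The rules are shown in Figure~\ref{fig:linc}. A derivation
is \emph{cut-free} if it does not use the multicut rule $\mc$.

\subsection{Equality}

The rule $\eqL$, in the tradition of~\cite{SH93,MM00}, has one premise for
every unifier $\rho$ of $s$ and $t$. There may be no unifiers or infinitely
many, so derivations are well-founded trees that may branch infinitely. We will
not need any fact about higher-order unification.

\subsection{Induction and co-induction}

A \emph{definition} is a set of clauses, at most one for each predicate symbol
$p$. A clause is either \emph{inductive}, $p\,\vec x\defmu B\,p\,\vec x$, or
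\emph{co-inductive}, $p\,\vec x\defnu B\,p\,\vec x$, where $B$ is a closed term
in which $p$ does not occur. As in~\cite{TM08}, the \emph{invariant} $S$ in
$\indL$ and $\coindR$ is any closed term of the type of $p$.
Remark~\ref{rem:open} deals with invariants that have free variables.

\begin{definition}
\label{def:strat}
Assign a natural number $\lvl(p)$ to every predicate symbol. Extend $\lvl$ to
formulae by $\lvl(p\,\vec t)=\lvl(p)$ and
$\lvl(A_1\supset A_2)=\max(\lvl(A_1)+1,\lvl(A_2))$, by taking maxima at $\land$
and $\lor$, by ignoring quantifiers, and by giving level $0$ to $\top$, $\bot$
and equations. The definition is \emph{stratified} if each clause satisfies
\[
  \lvl(B\,p\,\vec x)\le\lvl(p)
  \qquad\text{and}\qquad
  \lvl(B\,(\lambda\vec x.\top)\,\vec x)<\lvl(p).
\]
\end{definition}

We fix a stratified definition from now on. The level of a formula is at least
that of any predicate symbol in it, and is strictly greater if the symbol lies
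in the antecedent of an implication. So every clause has the following two
properties, which are all that we use.
\begin{description}
\item[(S1)] Every predicate symbol in $B$ has level less than $\lvl(p)$.
\item[(S2)] In $B\,p\,\vec x$, the symbol $p$ does not occur in the antecedent
  of an implication.
\end{description}

\section{Properties of derivations}
\label{sec:drv}

We write $\Gamma\vdash C$ when $\Seq{\Gamma}{C}$ has a \emph{cut-free}
derivation. By $\wL$ and $\cL$, this implies $\Delta\vdash C$ for any $\Delta$
that contains every formula of $\Gamma$. We use this fact silently.

\begin{definition}
\label{def:ext}
Write $\Gamma\le_\theta\Delta$ if every formula of $\Gamma\theta$ occurs in
$\Delta$. A relation $R$ between contexts and syntactic objects $e$ (formulae,
or tuples of terms or formulae) is \emph{persistent} if $R(\Gamma,e)$ and
$\Gamma\le_\theta\Delta$ imply $R(\Delta,e\theta)$.
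\end{definition}

We have $\Gamma\le_\epsilon\Gamma$, and
$\Gamma\le_\theta\Delta\le_\sigma\Theta$ implies
$\Gamma\le_{\theta\sigma}\Theta$. Hence every relation of the form
``$P(\Delta,e\theta)$ whenever $\Gamma\le_\theta\Delta$'' is persistent. The
next relation is of this form. It says that $A$ is redundant as a hypothesis
over $\Gamma$.

\begin{definition}
\label{def:absorb}
A context $\Gamma$ \emph{absorbs} $A$, written $\Gamma\gg A$, if whenever
$\Gamma\le_\theta\Delta$ and $A\theta,\Delta\vdash E$ for a formula $E$, we have
$\Delta\vdash E$.
\end{definition}

\begin{lemma}
\label{lm:absorb}
Absorption has the following properties.
\begin{enumerate}
\item If $A\in\Gamma$ then $\Gamma\gg A$. If $\Gamma\gg A$ then
  $\Gamma\vdash A$.
\item If $\Gamma\gg A_1\land A_2$ then $\Gamma\gg A_i$ for $i=1,2$. If
  $\Gamma\gg\forall x.F\,x$ then $\Gamma\gg F\,u$ for all $u$.
\item If $\Gamma\gg A_1\supset A_2$, and $\Delta\vdash A_1\theta$ whenever
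  $\Gamma\le_\theta\Delta$, then $\Gamma\gg A_2$.
\item Let $p\,\vec x\defnu B\,p\,\vec x$. If $\Gamma\gg p\,\vec t$ then
  $\Gamma\gg B\,p\,\vec t$.
\item Let $p\,\vec x\defmu B\,p\,\vec x$, and let $S$ be closed with
  $B\,S\,\vec u\vdash S\,\vec u$ for all $\vec u$. If $\Gamma\gg p\,\vec t$
  then $\Gamma\gg S\,\vec t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first half of (1) is contraction. For the second, take
$\Gamma\le_\epsilon\Gamma$ and $E=A$. Each of (2)--(5) passes from
$\Gamma\gg A$ to some $\Gamma\gg A'$. Let $\Gamma\le_\theta\Delta$ and
$A'\theta,\Delta\vdash E$. One application of $\Lr\land$, $\Lr\forall$,
$\Lr\supset$, $\coindL$ or $\indL$, respectively, gives
$A\theta,\Delta\vdash E$. In (3) and (5) the other premise of the rule holds by
hypothesis. Since $\Gamma\gg A$, we get $\Delta\vdash E$. \qed
\end{proof}

\section{Cut elimination for $\Linc$}
\label{sec:cut-elim}

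We look for a relation $\Vdash$ for which all the rules are sound, and which
satisfies
\begin{equation}
\label{eq:sandwich}
  \Gamma\gg A \quad\Longrightarrow\quad \Gamma\Vdash A
  \quad\Longrightarrow\quad \Gamma\vdash A .
\end{equation}
By (\ref{eq:sandwich}) a context forces its own members. By soundness it then
forces everything derivable from them, and by (\ref{eq:sandwich}) again no cut
is needed.

The obstacle lies in the defined predicates. Soundness of $\indL$ calls for a
least fixed point. But if $p$ defines the natural numbers and $x$ is a variable,
the ordinary least fixed point gives no reason for the context $p\,x$ to force
$p\,x$, since $x$ is not a numeral. We therefore add the contexts that absorb
$p\,\vec t$ as extra base cases. In the soundness proof an invariant must then
be shown to hold in these cases as well, and Lemma~\ref{lm:absorb}(5) is exactly
what is needed. Co-induction is dual.

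\subsection{Forcing}

A \emph{value} for $p$ is a persistent set of pairs $(\Gamma,\vec t)$, where
$\vec t$ is a tuple of arguments for $p$. Values for $p$ are closed under
arbitrary unions and intersections, so they form a complete lattice. An
\emph{interpretation} $I$ assigns a value $I_p$ to each predicate symbol $p$.
We write $I[p:=X]$ for $I$ with the value of $p$ changed to $X$.

\begin{definition}
\label{def:forcing}
Given $I$, we define three relations by recursion on the size of $A$.
\emph{Strong forcing} $\Gamma\sVdash_I A$ always holds for $A=\top$ and never
for $A=\bot$. Otherwise:
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
\Gamma\sVdash_I p\,\vec t & (\Gamma,\vec t)\in I_p,\\[2pt]
\Gamma\sVdash_I s=t & s\equiv t,\\[2pt]
\Gamma\sVdash_I A_1\land A_2 & \Gamma\Vdash_I A_1 \text{ and } \Gamma\Vdash_I A_2,\\[2pt]
\Gamma\sVdash_I A_1\lor A_2 & \Gamma\Vdash_I A_1 \text{ or } \Gamma\Vdash_I A_2,\\[2pt]
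\Gamma\sVdash_I \exists x.F\,x & \Gamma\Vdash_I F\,u \text{ for some } u,\\[2pt]
\Gamma\sVdash_I \forall x.F\,x & \Delta\Vdash_I (F\theta)\,u
   \text{ for all } u \text{ whenever } \Gamma\le_\theta\Delta,\\[2pt]
\Gamma\sVdash_I A_1\supset A_2 & \Delta\Vdash_I A_2\theta
   \text{ whenever } \Gamma\le_\theta\Delta \text{ and } \Delta\Vdash_I A_1\theta.
\end{array}
\]
An auxiliary relation $\handles_I$ and \emph{forcing} $\Vdash_I$ are given by
the following clauses, where $E$ ranges over all formulae:
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
A;\Gamma\handles_I E & \Delta\vdash E\theta
   \text{ whenever } \Gamma\le_\theta\Delta \text{ and } \Delta\sVdash_I A\theta,\\[2pt]
\Gamma\Vdash_I A & \Delta\vdash E
   \text{ whenever } \Gamma\le_\theta\Delta \text{ and } A\theta;\Delta\handles_I E.
\end{array}
\]
\end{definition}

At each size the relations are defined in the order $\sVdash_I$, $\handles_I$,
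$\Vdash_I$. The formula $E$ occurs only under $\vdash$, so its size does not
matter. The relations for $A$ depend only on the values of the predicate symbols
in $A$. Note that forcing is defined just like absorption, with
$A\theta;\Delta\handles_I E$ in place of $A\theta,\Delta\vdash E$.

\begin{lemma}
\label{lm:basic}
Let $I$ and $J$ be interpretations.
\begin{enumerate}
\item The relations $\sVdash_I$, $\handles_I$ and $\Vdash_I$ are persistent.
\item If $\Gamma\sVdash_I A$ then $\Gamma\Vdash_I A$.
\item Let $\Gamma\Vdash_I A$. If $\Delta\Vdash_J C\theta$ whenever
  $\Gamma\le_\theta\Delta$ and $\Delta\sVdash_I A\theta$, then
  $\Gamma\Vdash_J C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The relations $\handles_I$ and $\Vdash_I$ are persistent by the form of
their definitions, and so is $\sVdash_I$ at $\forall$ and $\supset$. The other
cases of $\sVdash_I$ follow because $\Vdash_I$ and $I_p$ are persistent and
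$\equiv$ is preserved by substitution.

(2) Let $\Gamma\le_\theta\Delta$ and $A\theta;\Delta\handles_I E$. By (1),
$\Delta\sVdash_I A\theta$. Since $\Delta\le_\epsilon\Delta$, we get
$\Delta\vdash E$.

(3) Let $\Gamma\le_\theta\Delta$ and $C\theta;\Delta\handles_J E$. We need
$\Delta\vdash E$, and since $\Gamma\Vdash_I A$ it suffices to show
$A\theta;\Delta\handles_I E$. So let $\Delta\le_\sigma\Theta$ and
$\Theta\sVdash_I A\theta\sigma$. Then $\Theta\Vdash_J C\theta\sigma$ by
hypothesis, and $C\theta\sigma;\Theta\handles_J E\sigma$ by (1). Together these
give $\Theta\vdash E\sigma$. \qed
\end{proof}

For a closed term $S$ of the type of $p$, put
\[
  \sem{S}_I=\{(\Gamma,\vec t)\mid\Gamma\Vdash_I S\,\vec t\}.
\]
This is a value for $p$. Parts (2) and (3) of Lemma~\ref{lm:basic}, applied to
$A=p\,\vec t$, give
\begin{equation}
\label{eq:atom}
  I_p\subseteq\sem{p}_I,
  \qquad\text{and}\qquad
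  I_p\subseteq\sem{S}_J \ \text{ implies }\ \sem{p}_I\subseteq\sem{S}_J .
\end{equation}

\begin{lemma}[Monotonicity]
\label{lm:mono}
Let $B\,p\,\vec x$ be the body of the clause for $p$, let $S$ and $T$ be closed
terms of the type of $p$, and let $I$ and $J$ agree on the predicate symbols in
$B$. If $\sem{S}_I\subseteq\sem{T}_J$ then
$\sem{B\,S}_I\subseteq\sem{B\,T}_J$.
\end{lemma}
\begin{proof}
Consider the formulae $A$ that are built from $p$ and the predicate symbols in
$B$, and have no $p$ in the antecedent of an implication. They are closed under
instances and subformulae, and by (S2) they include every $B\,p\,\vec t$. Write
$A^S$ for $A$ with $S$ in place of $p$. As $S$ is closed,
$(A^S)\theta=(A\theta)^S$, and likewise for $T$. We show, by induction on the
size of $A$, that $\Gamma\Vdash_I A^S$ implies $\Gamma\Vdash_J A^T$.

If $p$ does not occur in $A$, the two statements coincide. If $A=p\,\vec t$, the
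claim is the hypothesis. Otherwise $A$ is compound, and $A^S$ and $A^T$ share
its main connective. The strong forcing clause for that connective is monotone
in the forcing of the immediate subformulae and their instances, except for the
antecedent of an implication. Such an antecedent does not contain $p$, so its
instances are forced by the same contexts under $I$ and $J$. By the induction
hypothesis, therefore, $\Delta\sVdash_I(A\theta)^S$ implies
$\Delta\sVdash_J(A\theta)^T$ for all $\Delta$ and $\theta$. Parts (2) and (3) of
Lemma~\ref{lm:basic} now give the claim. \qed
\end{proof}

\subsection{Forcing and cut-free derivability}

Property (\ref{eq:sandwich}) suggests a lower and an upper bound for the value
of $p$:
\[
  N_p=\{(\Gamma,\vec t)\mid\Gamma\gg p\,\vec t\},
  \qquad
  D_p=\{(\Gamma,\vec t)\mid \Delta\vdash (p\,\vec t)\theta
        \text{ whenever }\Gamma\le_\theta\Delta\}.
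\]
Both are values. By persistence, a value $X$ is contained in $D_p$ if and only
if $\Gamma\vdash p\,\vec t$ for all $(\Gamma,\vec t)\in X$. In particular
$N_p\subseteq D_p$, by Lemma~\ref{lm:absorb}(1).

\begin{lemma}
\label{lm:sandwich}
Suppose that $N_q\subseteq I_q\subseteq D_q$ for every predicate symbol $q$ in
$A$. Then, for all $\Gamma$:
\begin{enumerate}
\item[(a)] $\Gamma\gg A$ implies $\Gamma\Vdash_I A$;
\item[(b)] $\Gamma\Vdash_I A$ implies $\Gamma\vdash A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a) and (b) together by induction on the size of $A$, omitting the
subscript $I$. The induction hypothesis covers all instances of proper
subformulae of $A$. By (a) and Lemma~\ref{lm:absorb}(1), each of these is forced
by any context that contains it.

\smallskip\noindent
\emph{Part (a), when $A$ is $q\,\vec t$, $\top$, a conjunction, a universal
formula or an implication.} Let $\Gamma\gg A$. By Lemma~\ref{lm:basic}(2) it
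suffices to show $\Gamma\sVdash A$.
\begin{itemize}
\item For $q\,\vec t$, use $N_q\subseteq I_q$. For $\top$ there is nothing to
  prove.
\item For $A_1\land A_2$, Lemma~\ref{lm:absorb}(2) gives $\Gamma\gg A_i$, so
  $\Gamma\Vdash A_i$.
\item For $\forall x.F\,x$, let $\Gamma\le_\theta\Delta$. Persistence and
  Lemma~\ref{lm:absorb}(2) give $\Delta\gg(F\theta)\,u$ for every $u$, so
  $\Delta\Vdash(F\theta)\,u$.
\item For $A_1\supset A_2$, let $\Gamma\le_\theta\Delta$ and
  $\Delta\Vdash A_1\theta$. By persistence and (b),
  $\Theta\vdash A_1\theta\sigma$ whenever $\Delta\le_\sigma\Theta$. Since
  $\Delta\gg A\theta$, Lemma~\ref{lm:absorb}(3) gives $\Delta\gg A_2\theta$, so
  $\Delta\Vdash A_2\theta$.
\end{itemize}

\noindent
\emph{Part (a), when $A$ is $\bot$, an equation, a disjunction or an existential
formula.} Comparing the definitions of $\gg$ and $\Vdash$, it suffices to show
that $A';\Delta\handles E$ implies $A',\Delta\vdash E$ for every instance $A'$
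of $A$. So let $A';\Delta\handles E$.
\begin{itemize}
\item For $A'=\bot$, use $\Lr\bot$.
\item For $A'=(s=t)$, let $\rho$ be any unifier of $s$ and $t$. Then
  $\Delta\le_\rho\Delta\rho$ and $\Delta\rho\sVdash A'\rho$, so
  $\Delta\rho\vdash E\rho$. These are the premises of $\eqL$.
\item For $A'=A_1\lor A_2$, the context $A_i,\Delta$ forces $A_i$, so it
  strongly forces $A'$. Hence $A_i,\Delta\vdash E$ for $i=1,2$, and $\Lr\lor$
  applies.
\item For $A'=\exists x.F\,x$, take $y$ not free in $A'$, $\Delta$ or $E$. The
  context $F\,y,\Delta$ forces $F\,y$, so it strongly forces $A'$. Hence
  $F\,y,\Delta\vdash E$, and $\Lr\exists$ applies.
\end{itemize}

\noindent
\emph{Part (b).} It suffices to show that $\Delta\sVdash A'$ implies
$\Delta\vdash A'$ for every instance $A'$ of $A$. Indeed, this gives
$A;\Gamma\handles A$, so that $\Gamma\Vdash A$ yields $\Gamma\vdash A$. So let
$\Delta\sVdash A'$.
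\begin{itemize}
\item For $q\,\vec t$, use $I_q\subseteq D_q$. The case $\bot$ cannot occur. For
  $\top$ and equations, use $\Rr\top$ and $\eqR$.
\item For $\land$, $\lor$ and $\exists$, use the induction hypothesis and the
  right rule.
\item For $\forall x.F\,x$, take $y$ not free in $\Delta$ or $F$. Then
  $\Delta\Vdash F\,y$, so $\Delta\vdash F\,y$, and $\Rr\forall$ applies.
\item For $A_1\supset A_2$, the context $A_1,\Delta$ forces $A_1$, and therefore
  forces $A_2$. Hence $A_1,\Delta\vdash A_2$, and $\Rr\supset$ applies. \qed
\end{itemize}
\end{proof}

\subsection{Interpretation of definitions}

Recall the Knaster--Tarski theorem~\cite{Tarski55}. A monotone map $f$ on a
complete lattice has a least fixed point, which lies below every $X$ with
$f(X)\le X$. It also has a greatest fixed point, which lies above every $X$ with
$X\le f(X)$.

\begin{definition}
\label{def:model}
We define an interpretation $M$ by recursion on the level of $p$. If $p$ has no
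clause, let $M_p=N_p$. If $p$ has a clause with body $B\,p\,\vec x$, put
$\Phi_p(X)=\sem{B\,p}_{M[p:=X]}$ for each value $X$, and let
\[
M_p=
\begin{cases}
  \text{the least fixed point of } X\mapsto N_p\cup\Phi_p(X)
    & \text{if $p$ is inductive,}\\
  \text{the greatest fixed point of } X\mapsto D_p\cap\Phi_p(X)
    & \text{if $p$ is co-inductive.}
\end{cases}
\]
\end{definition}

This is well defined. By (S1), $\Phi_p$ depends only on values $M_q$ of lower
level. If $X\subseteq Y$ then
$\sem{p}_{M[p:=X]}\subseteq\sem{p}_{M[p:=Y]}$ by (\ref{eq:atom}), so $\Phi_p$ is
monotone by Lemma~\ref{lm:mono}. From now on an omitted subscript is $M$. Note
that $\Phi_p(M_p)=\sem{B\,p}$.

\begin{lemma}
\label{lm:bounds}
For every $p$ we have $N_p\subseteq M_p\subseteq D_p$. Consequently
(\ref{eq:sandwich}) holds for all $\Gamma$ and $A$.
\end{lemma}
\begin{proof}
We use induction on $\lvl(p)$. The claim is clear if $p$ has no clause.
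Otherwise, by (S1) and the induction hypothesis, Lemma~\ref{lm:sandwich} applies
to the formulae $B\,p\,\vec t$ under both $M[p:=N_p]$ and $M[p:=D_p]$.

Let $p$ be inductive. Then $N_p\subseteq M_p$ by definition. If
$(\Gamma,\vec t)\in\Phi_p(D_p)$, then $\Gamma\vdash B\,p\,\vec t$ by
Lemma~\ref{lm:sandwich}(b), so $\Gamma\vdash p\,\vec t$ by $\indR$. Thus
$N_p\cup\Phi_p(D_p)\subseteq D_p$, whence $M_p\subseteq D_p$.

Let $p$ be co-inductive. Then $M_p\subseteq D_p$ by definition. If
$(\Gamma,\vec t)\in N_p$, then $\Gamma\gg B\,p\,\vec t$ by
Lemma~\ref{lm:absorb}(4), so $(\Gamma,\vec t)\in\Phi_p(N_p)$ by
Lemma~\ref{lm:sandwich}(a). Thus $N_p\subseteq D_p\cap\Phi_p(N_p)$, whence
$N_p\subseteq M_p$.

The last assertion now follows from Lemma~\ref{lm:sandwich}. \qed
\end{proof}

At this point (\ref{eq:sandwich}) is known for formulae of every size and level.
We may therefore apply it to an arbitrary invariant.

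\begin{lemma}[Induction and co-induction]
\label{lm:coind}
Let $S$ be a closed term of the type of $p$.
\begin{enumerate}
\item If $p\,\vec x\defmu B\,p\,\vec x$ and $\sem{B\,S}\subseteq\sem{S}$, then
  $M_p\subseteq\sem{S}$.
\item If $p\,\vec x\defnu B\,p\,\vec x$ and $\sem{S}\subseteq\sem{B\,S}$, then
  $\sem{S}\subseteq M_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $J=M[p:=\sem{S}]$. Then $\sem{p}_J=\sem{S}$ by (\ref{eq:atom}). Applying
Lemma~\ref{lm:mono} in both directions gives
$\Phi_p(\sem{S})=\sem{B\,p}_J=\sem{B\,S}$.

(1) For any $\vec u$, the one-formula context $B\,S\,\vec u$ forces
$B\,S\,\vec u$ by (\ref{eq:sandwich}). By hypothesis it forces $S\,\vec u$, so
$B\,S\,\vec u\vdash S\,\vec u$ by (\ref{eq:sandwich}). Now if
$\Gamma\gg p\,\vec t$, then $\Gamma\gg S\,\vec t$ by Lemma~\ref{lm:absorb}(5),
so $\Gamma\Vdash S\,\vec t$. Thus $N_p\cup\Phi_p(\sem{S})\subseteq\sem{S}$,
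whence $M_p\subseteq\sem{S}$.

(2) In the same way, $S\,\vec u\vdash B\,S\,\vec u$ for all $\vec u$. Now if
$\Gamma\Vdash S\,\vec t$, then $\Gamma\vdash S\,\vec t$ by (\ref{eq:sandwich}),
so $\Gamma\vdash p\,\vec t$ by $\coindR$. Thus
$\sem{S}\subseteq D_p\cap\Phi_p(\sem{S})$, whence $\sem{S}\subseteq M_p$. \qed
\end{proof}

\subsection{Cut elimination}

Write $\Delta\Vdash\Gamma$ if $\Delta$ forces every member of $\Gamma$. Call the
sequent $\Seq{\Gamma}{C}$ \emph{valid} if $\Delta\Vdash\Gamma\theta$ implies
$\Delta\Vdash C\theta$ for all $\Delta$ and $\theta$.

\begin{lemma}[Soundness]
\label{lm:sound}
Every sequent derivable in $\Linc$, with or without cuts, is valid.
\end{lemma}
\begin{proof}
We use induction on the derivation. Consider a rule of Figure~\ref{fig:linc}
whose premises are valid, and let $\Delta$ force the $\theta$-instance of the
antecedent of its conclusion. We must show that $\Delta$ forces the
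$\theta$-instance of the succedent. For $\init$, $\cL$ and $\wL$ this is
immediate. For $\mc$, the first $n$ premises give $\Delta\Vdash A_i\theta$ for
each $i$, and the last premise then gives $\Delta\Vdash C\theta$.

For a right rule it suffices to force the succedent strongly, by
Lemma~\ref{lm:basic}(2). For a left introduction rule with conclusion
$\Seq{A,\Gamma}{C}$, \emph{we may assume that} $\Delta\sVdash A\theta$. Indeed,
suppose that this special case is settled for all $\Delta$ and $\theta$, and let
$\Delta$ force $A\theta$ and $\Gamma\theta$. If $\Delta\le_\sigma\Theta$ and
$\Theta\sVdash A\theta\sigma$, then $\Theta\Vdash\Gamma\theta\sigma$ by
persistence, so $\Theta\Vdash C\theta\sigma$ by the special case.
Lemma~\ref{lm:basic}(3) then gives $\Delta\Vdash C\theta$.

The case $\Lr\bot$ is now vacuous, and $\Rr\top$ and $\eqR$ are trivial. The
rules for $\land$ and $\lor$, as well as $\Lr\forall$ and $\Rr\exists$, follow
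directly from the strong forcing clauses. The premises are used at the same
$\Delta$ and $\theta$, and in the two quantifier rules we take $u=t\theta$. The
remaining cases are as follows.
\begin{description}
\item[$\Lr\supset$:] The first premise gives $\Delta\Vdash A_1\theta$. Since
  $\Delta\sVdash(A_1\supset A_2)\theta$, we get $\Delta\Vdash A_2\theta$, and
  the second premise gives $\Delta\Vdash C\theta$.

\item[$\Rr\supset$:] Let $\Delta\le_\sigma\Theta$ and
  $\Theta\Vdash A_1\theta\sigma$. By persistence
  $\Theta\Vdash\Gamma\theta\sigma$, so the premise gives
  $\Theta\Vdash A_2\theta\sigma$.

\item[$\Rr\forall$:] Let $\Delta\le_\sigma\Theta$ and let $u$ be a term. Let
  $\theta'$ send $y$ to $u$ and agree with $\theta\sigma$ elsewhere. As $y$ is
  not free in $\Gamma$ or $F$, we have $\Theta\Vdash\Gamma\theta'$, and the
  premise gives $\Theta\Vdash(F\theta\sigma)\,u$.

\item[$\Lr\exists$:] We have $\Delta\Vdash(F\theta)\,u$ for some $u$. Let
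  $\theta'$ send $y$ to $u$ and agree with $\theta$ elsewhere. As $y$ is not
  free in $\Gamma$, $F$ or $C$, the premise at $\theta'$ gives
  $\Delta\Vdash C\theta$.

\item[$\eqL$:] The assumption $\Delta\sVdash(s=t)\theta$ says that $\theta$
  unifies $s$ and $t$. So $\Seq{\Gamma\theta}{C\theta}$ is one of the premises,
  and its validity, at $\epsilon$, gives $\Delta\Vdash C\theta$.

\item[$\indR$:] The premise gives
  $(\Delta,\vec t\theta)\in\sem{B\,p}=\Phi_p(M_p)\subseteq M_p$, that is,
  $\Delta\sVdash(p\,\vec t)\theta$.

\item[$\coindL$:] We have
  $(\Delta,\vec t\theta)\in M_p\subseteq\Phi_p(M_p)=\sem{B\,p}$, so the premise
  gives $\Delta\Vdash C\theta$.

\item[$\indL$:] As $B$ and $S$ are closed and the $\vec y$ are distinct
  variables, validity of the first premise says that
  $\sem{B\,S}\subseteq\sem{S}$. By Lemma~\ref{lm:coind}(1),
  $(\Delta,\vec t\theta)\in M_p\subseteq\sem{S}$, so the second premise gives
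  $\Delta\Vdash C\theta$.

\item[$\coindR$:] Validity of the second premise says that
  $\sem{S}\subseteq\sem{B\,S}$. By the first premise and
  Lemma~\ref{lm:coind}(2), $(\Delta,\vec t\theta)\in\sem{S}\subseteq M_p$, that
  is, $\Delta\sVdash(p\,\vec t)\theta$. \qed
\end{description}
\end{proof}

\begin{theorem}[Cut elimination]
\label{thm:cut}
For any stratified definition, the sequents derivable in $\Linc$ are exactly
those derivable without $\mc$.
\end{theorem}
\begin{proof}
Let $\Seq{\Gamma}{C}$ be derivable. By Lemma~\ref{lm:absorb}(1) and
(\ref{eq:sandwich}), $\Gamma\Vdash\Gamma$. Lemma~\ref{lm:sound}, with
$\Delta=\Gamma$ and $\theta=\epsilon$, gives $\Gamma\Vdash C$. Hence
$\Gamma\vdash C$ by (\ref{eq:sandwich}). The converse is trivial. \qed
\end{proof}

\begin{corollary}[Consistency]
There is no formula $C$ such that both $\Seq{}{C}$ and $\Seq{}{C\supset\bot}$
are derivable.
\end{corollary}
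\begin{proof}
Otherwise $\Lr\bot$, $\Lr\supset$ and $\mc$ would give a derivation of
$\Seq{}{\bot}$, and Theorem~\ref{thm:cut} a cut-free one. But no rule other than
$\mc$ has this conclusion. \qed
\end{proof}

\begin{remark}
\label{rem:open}
The theorem also holds if invariants may have free variables. Let $S$ be such an
invariant in $\indL$, with free variables $\vec z$ distinct from $\vec y$, and
put $S'=\lambda\vec x.\forall\vec z.\,S\,\vec x$. Every sequent
$\Seq{S'\,\vec u}{S\,\vec u}$ is derivable. By (S2) and induction on the body,
so is $\Seq{B\,S'\,\vec y}{B\,S\,\vec y}$. A cut with the first premise,
followed by $\Rr\forall$, gives $\Seq{B\,S'\,\vec y}{S'\,\vec y}$, while
$\Lr\forall$ turns the second premise into $\Seq{S'\,\vec t,\Gamma}{C}$. For
$\coindR$, argue dually with $\lambda\vec x.\exists\vec z.\,S\,\vec x$. So, at
the cost of new cuts, all invariants can be made closed, and
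Theorem~\ref{thm:cut} applies.
\end{remark}

\section{Related Work}
\label{sec:rel}

The reducibility approach to inductive definitions goes back to
Martin-L\"of~\cite{ML71}, and was brought to sequent calculi with definitions by
McDowell and Miller~\cite{MM00}. Tiu and Momigliano extended it to general
induction and co-induction~\cite{TM08}. Their later proof~\cite{TM12} uses
candidates and a calculus with predicate parameters, which also admits
non-monotone definitions. Guermond~\cite{Guermond26} continues this line for
weakly stratified definitions, eliminating cuts in a ground calculus. Baelde and
Miller~\cite{BM07} treat linear logic with fixed points by translation into a
higher-order logic. Baelde~\cite{Baelde12} gives a direct normalization proof,
which Baelde and Nadathur~\cite{BN12} adapt to intuitionistic natural deduction.

The last two works interpret fixed point formulae by semantic fixed points over
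reducibility candidates, and Definition~\ref{def:model} is indebted to that
idea. The bounds $N_p$ and $D_p$ are the counterparts, for mere derivability, of
the familiar requirements that a candidate contain the neutral proofs and
consist of normalizing ones~\cite{GLT89}. Closure under substitution is also
needed in the reducibility proofs. The saving comes from working with sets of
sequents instead of sets of derivations. Nothing has to be shown stable under
reduction, and Lemma~\ref{lm:mono} replaces both unfolding operations
of~\cite{TM08} together with their commutation lemmas.

Among semantic proofs, Lemma~\ref{lm:sandwich} is a version of the key lemma of
Maehara and Okada~\cite{Maehara91,Okada02}. Its two halves correspond to
reflection and reification in normalization by evaluation~\cite{BS91}. The
two-layer forcing relation, parts (2) and (3) of Lemma~\ref{lm:basic}, and the
treatment of the ordinary connectives follow Ilik~\cite{Ilik13}, whose logic has
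neither equality nor fixed points and whose contexts are ordered by inclusion
alone. Brotherston and Simpson~\cite{BS07} obtain cut elimination for a
classical logic of inductive definitions from cut-free completeness.
Terui~\cite{Terui18} gives an algebraic proof for the parameter-free fragments
of second-order intuitionistic logic, which correspond to iterated inductive
definitions.

The closest semantic results are those of De, Jafarrahmani and
Saurin~\cite{DJS22} and of Suzuki, Grellois and Sano~\cite{SGS26}. They prove
cut elimination for, respectively, classical and intuitionistic propositional
multiplicative-additive linear logic with fixed points, by combining phase
semantics with the method of candidates. The proof in~\cite{SGS26} also relies
on syntactic inversion and functoriality lemmas. Both papers allow nested fixed
point expressions, so their theorems and Theorem~\ref{thm:cut} are incomparable.
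Our proof of Theorem~\ref{thm:cut} uses a single model and no such lemmas, and
it covers quantification over higher-order terms and the infinitary rule $\eqL$.

\section{Conclusion and Future Work}
\label{sec:conc}

We have proved cut elimination for $\Linc$ by building one model out of cut-free
derivability. The fixed points are arranged so that (\ref{eq:sandwich}) can be
established before any invariant is considered. After that, the complexity of an
invariant no longer matters, and soundness is a plain induction on derivations.

Little of the stratification condition was needed: (S1) serves only to order the
construction of $M$, and (S2) only to prove monotonicity. It would be
interesting to know whether the method extends to weak
stratification~\cite{Guermond26} and to the $\nabla$-quantifier~\cite{MT05}. Its
brevity also makes it a natural target for formalization in a proof assistant.

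\end{document}
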